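# Proof of the resonance conjecture of Eisenbud and Schreyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate, over the integers, the determinant that governs the middle syzygies of the degenerate K3 surface attached to any curve of type $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. A special case proves a conjecture of Eisenbud and Schreyer (Acta Math. Vietnam. **44** (2019), 3–29) on which unions of two scrolls satisfy the analogue of Green's conjecture.

## 1. Introduction

While looking for explicit instances of Green's conjecture on canonical syzygies, Eisenbud and Schreyer [7] introduced the following degenerate K3 surfaces. Let $a,b\ge2$, and let $F=\sum_{0\le\alpha,\beta\le2}f_{\alpha\beta}s^\alpha t^\beta$ be a nonzero polynomial over a domain $R$. Let $A=A_F(a,b)$ be the quotient of $S=R[x_0,\dots,x_a,y_0,\dots,y_b]$ by the $2\times2$ minors of each of the matrices
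$$\begin{pmatrix}x_0&\cdots&x_{a-1}\\x_1&\cdots&x_a\end{pmatrix},\qquad\begin{pmatrix}y_0&\cdots&y_{b-1}\\y_1&\cdots&y_b\end{pmatrix}$$
and by the quadrics $\sum f_{\alpha\beta}x_{i+\alpha}y_{j+\beta}$, for $0\le i\le a-2$ and $0\le j\le b-2$. For
$$F_e=s^2-e_1st+e_2t^2=(s-t_1t)(s-t_2t),\qquad e_2\neq0,$$
this is the coordinate ring of their surface $X_e(a,b)$. It is a union of two rational normal scrolls if $t_1\ne t_2$, and a K3 carpet if $t_1=t_2$.

**Conjecture** (Eisenbud, Schreyer [7, Conjecture 5.3]). *In characteristic $0$, the surface $X_e(a,a)$ has a pure resolution, unless $t_2/t_1\ne1$ is a $k$-th root of unity for some $k\le(a+1)/2$.*

Write $\operatorname{Tor}_i(M)_j$ for $\operatorname{Tor}^S_i(M,R)_j$. The ring of $X_e(a,a)$ is Gorenstein [7, Sec. 3], and by the resulting symmetry its resolution over a field is pure exactly when $\operatorname{Tor}_{a-1}(A)_{a+1}=0$. We shall see that, for every $F$, this module is the cokernel of a square matrix of fixed integral linear forms in the $f_{\alpha\beta}$. Let $\Delta_a(F)$ be the determinant of that matrix. It generates the Fitting ideal, so over $\mathbb Z[e_1,e_2]$ every square presentation matrix has determinant $\pm\Delta_a(F_e)$. The Conjecture was based on machine computations of this determinant for $a\le7$.

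We evaluate it for all $a$, keeping all nine coefficients of $F$ as parameters. For $k\ge2$ put
$$\psi_k(F)=\det\big(f_{i-i',\,j'-j}\big),\tag{1.1}$$
with rows indexed by the lattice points $(i,j)\in[0,k]\times[0,k-2]$ and columns by $(i',j')\in[0,k-2]\times[0,k]$. Coefficients with an index outside $\{0,1,2\}$ are zero.

**Theorem 1.** *For $a\ge2$ we have, in $\mathbb Z[f_{\alpha\beta}]$,*
$$\Delta_a(F)=\pm\prod_{m=1}^{a-1}m^{\frac{2m-a}{a+1}\binom{2m}{m-1}\binom{2a-2m}{a-m-1}}\ \prod_{k=2}^{\lfloor(a+1)/2\rfloor}\psi_k(F)^{\frac{2ak}{a+1}\binom{2a+2}{a+1-2k}}.\tag{1.2}$$

By Lemma 5 below,
$$\psi_k(F_e)=\pm e_2^{\binom k2}h_{k-1},\qquad h_{k-1}=t_1^{k-1}+t_1^{k-2}t_2+\dots+t_2^{k-1}.\tag{1.3}$$
Thus (1.2) proves the Conjecture and its converse, and it decides purity in every characteristic. For $a=7$ it gives
$$2^{390}3^{390}5^{315}e_1^{6377}e_2^{8302}(e_1^2-e_2)^{630}(e_1^2-2e_2)^7,$$
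the last entry of the table in [7, Sec. 5].

The proof also locates the first nonlinear syzygy for all $a$, $b$ and $F$, including the resonant cases excluded in the Conjecture.

**Corollary.** *Let $R$ be a field of characteristic $0$ or at least $\min(a,b)$, and put $\beta_{i,j}=\dim\operatorname{Tor}_i(A_F(a,b))_j$. Let $k\ge2$ be least with $\psi_k(F)=0$, and let $k=\infty$ if there is no such integer.*

(i) *For $0\le i\le a+b-2$, we have $\beta_{i,i+2}=0$ if and only if $i<\min(a,b,2k-2)$.*

(ii) *If $F=F_e$, $e_2\neq0$, the ratio $t_2/t_1$ has order $k$, and $2k-2<\min(a,b)$, then $\beta_{2k-2,2k}=a+b+1-2k$.*

For the K3 carpet, the vanishing in (i) is due to Deopurkar [3] in characteristic $0$ and to Raicu and Sam [14] in the stated characteristics; see also Park [13]. That resonance produces extra syzygies was observed in [7]. Closest to our work is [14], which develops a bigraded version of the Koszul module method of [1]. The vanishing theorem of [14] is part (ii) of our Lemma 2, and together with Lemmas 1 and 3(i) it would suffice for the Conjecture alone. For (1.2) we need an integral refinement of it, and we need to factor a Chow form. The singly graded analogue of our Step 1 is [2, Theorem 3.4]. The general scheme of adding parameters, finding the factors, and fixing the constant by specialization is known as identification of factors; see [11, Sec. 2.4] and [12].

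Section 2 proves Theorem 1 and the Corollary, using six lemmas that are established in Section 3.

## 2. Proof of Theorem 1

We first split $\Delta_a(F)$ into smaller determinants, which are evaluated in Theorem 2.

Let $P_d$ be the module of polynomials of degree at most $d$ in one variable, with $P_d=0$ for $d<0$. For a free module $V$, write $S^dV$ for its symmetric power and put
$$Z^dV=\ker(V\otimes S^dV\to S^{d+1}V).$$
Given $u,v\ge2$, we use the notation
$$n=u+v,\quad r=(u-1)(v-1),\quad V=P_u^\vee,\quad W=P_v^\vee,\quad N=(P_{u-2}\otimes P_{v-2})^\vee.$$
A linear map $\kappa:V\otimes W\to N$ induces maps
$$T_{d,d'}(\kappa):Z^dV\otimes Z^{d'}W\longrightarrow N\otimes S^dV\otimes S^{d'}W\qquad(d,d'\ge0).$$
For $(d,d')=(v-1,u-1)$, both sides have rank $r\binom{n-1}u\binom{n-1}v$. Using integral bases, we set
$$\Delta_{u,v}(\kappa)=\det T_{v-1,u-1}(\kappa).$$

We regard $\kappa$ as a matrix with $r$ rows, whose columns are the lattice points of $[0,u]\times[0,v]$. Each row is a polynomial in $P_u\otimes P_v$, or equivalently a $(u+1)\times(v+1)$ matrix. Over a field, call $\kappa$ *regular* if every nontrivial combination of its rows over the algebraic closure has rank at least $3$. Let $\kappa_F$ be the transpose of multiplication by $F$. Its rows are the polynomials $s^it^jF$ with $0\le i\le u-2$ and $0\le j\le v-2$.

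Now let $B_a=\bigoplus_qP_{qa}$ and $\omega_a=\bigoplus_qP_{qa-2}$ be the coordinate ring and the canonical module of the rational normal curve, with $x_i$ acting as $s^i$. Put $B=B_a\otimes B_b$ and $\omega=\omega_a\otimes\omega_b$. Since $\omega$ is generated by $P_{a-2}\otimes P_{b-2}$, the definition of $A$ amounts to an exact sequence
$$0\to\omega\xrightarrow{\,F\,}B\to A\to0.$$
By Lemma 1 and the Künneth formula, its long exact sequence gives
$$0\to\bigoplus_{u+v=i+2}\operatorname{coker}T_{a-u,b-v}(\kappa_F)\to\operatorname{Tor}_i(A)_{i+2}\to\operatorname{Tor}_{i-1}(\omega)_{i+2}\to0,\tag{2.1}$$
where $2\le u\le a$ and $2\le v\le b$. The same lemma shows that the last term is nonzero exactly for $\min(a,b)\le i\le a+b-2$. Taking $b=a$ and $i=a-1$, we obtain the square presentation announced in the Introduction, and
$$\Delta_a(F)=\prod_{u=2}^{a-1}\Delta_{u,a+1-u}(\kappa_F).\tag{2.2}$$

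To state the value of each factor, put
$$\mu_k=\frac{2k}n\binom n{u-k}\binom n{v-k},\qquad c_{u,v}=\prod_{m=1}^{n-2}m^{G_m-G_{m+1}},$$
where, with $x_+=\max(x,0)$,
$$G_m=G_m(u,v)=\sum_{i,j\ge0}(n-1-m-i-j)_+\binom m{u-i}\binom{n-m}i\binom m{v-j}\binom{n-m}j.\tag{2.3}$$

**Theorem 2.** *For $u,v\ge2$,*
$$\Delta_{u,v}(\kappa_F)=\pm c_{u,v}\prod_{k=2}^{\min(u,v)}\psi_k(F)^{(n-1)\mu_k}.\tag{2.4}$$

Theorem 1 follows on inserting (2.4) into (2.2) and summing the exponents by Lemma 6.

*Proof of Theorem 2.* The first three steps take place over $\mathbb C$ and prove (2.4) up to a nonzero constant factor. We write $\doteq$ for equality up to such a factor. The last step finds the constant, one prime at a time.

*Step 1. The determinant is a power of a Chow form.* The $(u+1)\times(v+1)$ matrices of rank at most $2$ form an irreducible projective variety $\Sigma$ of codimension $r$ and degree $\frac1{n-1}\binom{n-1}u\binom{n-1}v$; see [9]. Its Chow form $\operatorname{Ch}(\kappa)$ is an irreducible polynomial of degree $r\deg\Sigma$ in the entries of $\kappa$, and it vanishes exactly when $\kappa$ is not regular. By Lemma 2(ii), $\Delta_{u,v}$ has no other zeros. Comparing degrees gives
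$$\Delta_{u,v}(\kappa)\doteq\operatorname{Ch}(\kappa)^{n-1}.$$

*Step 2. Evaluation at $F_e$.* The $m$-th *antidiagonal* consists of the points of $[0,u]\times[0,v]$ with coordinate sum $m$. Call $\kappa$ *graded* if its row $(i,j)$ is supported on antidiagonal $i+j+2$. A graded matrix consists of blocks $\kappa_m$, $2\le m\le n-2$, one for each of these antidiagonals. Each block has two more columns than rows.

A *polygon* $\pi$ is a pair of lattice paths from $(0,0)$ to $(u,v)$, with steps $(1,0)$ and $(0,1)$, the first lying strictly above the second except at the endpoints. It has $2n$ points, with two on each antidiagonal $1,\dots,n-1$. Its *width* on such an antidiagonal is the difference between the second coordinates of these two points. Let $[\pi]$ be the maximal minor of $\kappa$ obtained by deleting the columns in $\pi$. Lemma 3 says that $\operatorname{Ch}(\kappa)\doteq\prod_\pi[\pi]$ on graded matrices.

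The matrix $\kappa_{F_e}$ is graded, and its blocks are band matrices with rows $(\dots,0,1,-e_1,e_2,0,\dots)$. Delete from a block two columns at distance $k$. What remains is block triangular. It has a triangular part with diagonal entries $1$, a triangular part with diagonal entries $e_2$, and a tridiagonal part of size $k-1$ with determinant $\pm h_{k-1}$. Hence this minor equals
$$\pm h_{k-1}\cdot(\text{a power of }e_2).\tag{2.5}$$
By Lemma 4, the width $k$ occurs $\mu_k$ times in all polygons together. Therefore, for some integer $E$,
$$\Delta_{u,v}(\kappa_{F_e})\doteq e_2^E\prod_{k=2}^{\min(u,v)}h_{k-1}^{(n-1)\mu_k}.\tag{2.6}$$

*Step 3. Identification of the factors for arbitrary $F$.* Regard $F$ as a form of bidegree $(2,2)$, and let $\Gamma\subset\mathbb P^1\times\mathbb P^1$ be its zero scheme. Suppose that $\Gamma$ is smooth, hence of genus one, and put $L=\mathcal O_\Gamma(1,-1)$. By Lemma 5, $L$ is nontrivial, and $\psi_k(F)=0$ if and only if $L^k$ is trivial.

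Suppose also that $\Delta_{u,v}(\kappa_F)=0$. By Step 1, a nonzero form of bidegree $(u,v)$ and rank at most $2$ vanishes on $\Gamma$. Its rank cannot be $1$, since $\Gamma$ is not a union of fibres. So it equals $\varphi_1(s)\theta_2(t)-\varphi_2(s)\theta_1(t)$, where $\varphi_1/\varphi_2$ and $\theta_1/\theta_2$ are nonconstant, of degrees $k\le u$ and $k'\le v$. These functions agree on $\Gamma$, whence $\mathcal O_\Gamma(k,0)\cong\mathcal O_\Gamma(0,k')$. Thus $k=k'$, and $L$ has order at most $\min(u,v)$.

For $k\ge2$, let $U_k$ be the set of $F$ for which $\Gamma$ is smooth and $L$ has order exactly $k$. Its Zariski closure is irreducible. Indeed, an elliptic curve with a point $P$ of order $k$ is isomorphic to $(\mathbb C/(\mathbb Z+\mathbb Z\tau),1/k)$ for some $\tau$ in the upper half-plane. The curves in $U_k$ are exactly the images of these curves under the maps given by bases of $H^0(\mathcal O(O+P))$ and $H^0(\mathcal O(2O))$. So $U_k/\mathbb C^*$ is a holomorphic image of a connected complex manifold.

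The forms with singular $\Gamma$ make up an irreducible hypersurface, which contains every $F_e$. By (1.3) and (2.6), neither $\psi_k(F)$ nor $\Delta_{u,v}(\kappa_F)$ vanishes identically on it. Hence every component of the zero set of one of these polynomials is the closure of some $U_j$. Let $\Phi_j$ be the equation of this closure if it is a hypersurface, and let $\Phi_j=1$ otherwise. Then, up to a constant, $\psi_k$ is a product of positive powers of the $\Phi_j$ with $j\mid k$. Moreover,
$$\Delta_{u,v}(\kappa_F)\Big/\prod_{k=2}^{\min(u,v)}\psi_k(F)^{(n-1)\mu_k}\doteq\prod_j\Phi_j(F)^{\nu_j}\tag{2.7}$$
for integers $\nu_j$, almost all zero.

Suppose that some $\nu_j$ is nonzero, and take the largest such $j$. Consider the point $F_e$ with $t_1=1$ and $t_2$ a primitive $j$-th root of unity. By (1.3), $\psi_j$ vanishes there, while $\psi_i$ does not for $i<j$. The same is then true of $\Phi_j$ and $\Phi_i$. So the restriction of (2.7) to the family $F_e$ has a zero or a pole at this point. But by (1.3) and (2.6), this restriction is a constant times a power of $e_2$. Hence all $\nu_j$ vanish.

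*Step 4. The constant.* We now know (2.4) with some nonzero rational number $c$ in place of $\pm c_{u,v}$. Fix a prime $p$. Over the discrete valuation ring $\mathbb Z[q]_{(p)}$, where $q$ is an indeterminate, take $F=F_e$ with $t_1=1$ and $t_2=q$. Then $e_2$ and all $h_{k-1}$ are units. By (1.3), the valuation of $\Delta_{u,v}(\kappa_F)$ is $v_p(c)$.

By (2.5) and Lemma 3(i), $\kappa_F$ is regular modulo $p$. Lemma 2(iii) therefore shows that the same valuation is $v_p(c_{u,v})$. As $p$ was arbitrary, $c=\pm c_{u,v}$. $\square$

*Proof of the Corollary.* We may assume that $R$ is algebraically closed and, by (2.1), that $i<\min(a,b)$. Let $u+v=i+2$. Then $(n-2)!$ and $c_{u,v}$ are nonzero in $R$, and $a-u\ge v-1$, $b-v\ge u-1$. Note that
$$M=\bigoplus_{d,d'}\operatorname{coker}T_{d,d'}(\kappa_F)$$
is a module over $\operatorname{Sym}V\otimes\operatorname{Sym}W$ generated in bidegree $(0,0)$.

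If $i<2k-2$, then $\min(u,v)<k$. Theorem 2 gives $M_{v-1,u-1}=0$, and so $M_{a-u,b-v}=0$. If $i\ge2k-2$, take $u=k\le v$. Then $\Delta_{u,v}(\kappa_F)=0$, and Lemma 2(i),(ii) gives $M_{a-u,b-v}\ne0$. This proves (i).

In (ii), only $u=v=k$ contributes to (2.1). The polynomial $H=s^k-t_1^kt^k$ has rank $2$ and is a combination of the rows of $\kappa_F$. Replacing $\kappa_F$ by the single row $H$ defines a cyclic quotient $M'$ of $M$, and the kernel of $M\to M'$ is generated in bidegree $(0,0)$.

Choose bases $\xi_i$ of $V$ and $\eta_j$ of $W$ in which $H=\operatorname{diag}(1,1,0,\dots,0)$. The module $\bigoplus_dZ^dV$ is generated by the elements $\xi_i\otimes\xi_j-\xi_j\otimes\xi_i$, and similarly for $W$. Applying $H$, we find that the relations of $M'$ are $\xi_0\eta_0+\xi_1\eta_1$ and the $\xi_i\eta_j$ with $\max(i,j)\ge2$. Hence $\dim M'_{d,d'}=d+d'+1$ for $d,d'\ge1$.

As a function of $t_2$, the determinant (2.4) has a zero of order exactly $2k-1$ at the given point. Therefore $\dim M_{k-1,k-1}\le2k-1$. So the kernel of $M\to M'$ vanishes in bidegree $(k-1,k-1)$, and hence in bidegree $(a-k,b-k)$. This proves (ii). $\square$

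## 3. Auxiliary lemmas

The first lemma is a form of Hermite reciprocity (compare [1, 14]). We prove it by Voisin's method of symmetric products [16], in the version for curves used in [5].

**Lemma 1.** *Work over $\mathbb Z[x_0,\dots,x_a]$. For $1\le u\le a$ and $V=P_u^\vee$,*
$$\operatorname{Tor}_{u-1}(\omega_a)_u\cong Z^{a-u}V,\qquad\operatorname{Tor}_{u-1}(B_a)_u\cong P_{u-2}^\vee\otimes S^{a-u}V.$$
*Multiplication $\omega_a\to B_a$ by $\sigma\in P_2$ acts through the transpose $V\to P_{u-2}^\vee$ of multiplication by $\sigma$. The only other nonzero groups are $\operatorname{Tor}_0(B_a)_0\cong\mathbb Z$ and $\operatorname{Tor}_{a-1}(\omega_a)_{a+1}\cong\mathbb Z$.*

*Proof.* The last assertion follows from the Eagon–Northcott resolution of $B_a$ and its dual [6, Sec. A2.6].

Put $d=a-u$. Take $m=0$ for $B_a$ and $m=-2$ for $\omega_a$. We need the middle homology of
$$\Lambda^uP_a\otimes P_m\to\Lambda^{u-1}P_a\otimes P_{a+m}\to\Lambda^{u-2}P_a\otimes P_{2a+m}.$$
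View the middle term as consisting of polynomials in $s_1,\dots,s_{u-1},s$ that are alternating in the $s_i$, and similarly for the other terms. Up to sign, the two maps are the substitutions $s_u=s$ and $s_{u-1}=s$. The cycles are therefore the multiples of the Vandermonde product of $s_1,\dots,s_{u-1},s$. The quotients by this product are the polynomials symmetric in the $s_i$, of degree at most $d+1$ in each $s_i$ and at most $d+1+m$ in $s$.

These are the sections of $\mathcal O(m,d+1)$ on the divisor
$$\Xi=\{(s,g):g(s)=0\}\subset\mathbb P^1\times\mathbb P^u,$$
which has type $(u,1)$ and is isomorphic to $\mathbb P^1\times\mathbb P^{u-1}$. The boundaries correspond to the sections that extend to $\mathbb P^1\times\mathbb P^u$. Thus the homology is the kernel of
$$H^1(\mathcal O(m-u,d))=P_{u-m-2}^\vee\otimes S^dV\longrightarrow H^1(\mathcal O(m,d+1))=P_{-m-2}^\vee\otimes S^{d+1}V.$$
For $m=0$ the target is zero. For $m=-2$ the map is the multiplication $V\otimes S^dV\to S^{d+1}V$, because the equation of $\Xi$ is the identity tensor in $P_u\otimes V$. All these identifications commute with multiplication by $\sigma$. $\square$

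Parts (i) and (ii) of the next lemma, and the use of a Buchsbaum–Rim complex, are due to Raicu and Sam [14, Sec. 3]. Part (iii) is the refinement needed in Step 4.

**Lemma 2.**

(i) *Over a field, if $\kappa$ is not regular, then no $T_{d,d'}(\kappa)$ is surjective.*

(ii) *Over a field in which $(n-2)!\ne0$, if $\kappa$ is regular, then $\Delta_{u,v}(\kappa)\ne0$.*

(iii) *Let $R$ be a discrete valuation ring of characteristic $0$ whose maximal ideal is generated by a prime number $p$. If $\kappa$ is regular modulo $p$, then $\Delta_{u,v}(\kappa)$ has valuation $v_p(c_{u,v})$.*

*Proof.* On $Y=\mathbb P^u\times\mathbb P^v$, consider the bundle
$$\mathcal E=\Omega(1)\boxtimes\Omega(1)\subset V\otimes W\otimes\mathcal O.$$
It has rank $uv$ and determinant $\mathcal O(-v,-u)$. Restricting $\kappa$ gives a map $\tilde\kappa:\mathcal E\to N\otimes\mathcal O$. For $d,d'\ge0$, the twists of both bundles by $\mathcal O(d,d')$ have no higher cohomology, and the map on their sections is $T_{d,d'}(\kappa)$.

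At a geometric point $(\varphi,\theta)$, the annihilator of the fibre of $\mathcal E$ is $\varphi\otimes W^\vee+V^\vee\otimes\theta$. The union of these spaces is the set of matrices of rank at most $2$. So, over a field, $\tilde\kappa$ is surjective exactly when $\kappa$ is regular. Since $\mathcal O(d,d')$ is globally generated, (i) follows.

In (ii) and (iii), $\tilde\kappa$ is surjective; in (iii) we use Nakayama's lemma and the properness of $Y$. Its Buchsbaum–Rim complex [6, Theorem A2.10] is then exact. It resolves $\ker\tilde\kappa$ by the bundles $\Lambda^{r+1+i}\mathcal E\otimes(S^iN)^\vee$, for $0\le i\le n-2$. Put $\mathcal Q=\mathcal E^\vee$ and $\mathcal K=(\ker\tilde\kappa)(v-1,u-1)$. Then $\mathcal K$ has a resolution whose $i$-th term is
$$\big(\Lambda^{n-2-i}\mathcal Q\big)(-1,-1)^{\oplus\binom{r+i-1}i}.\tag{3.1}$$
The only cohomology groups of $\mathcal K$ are $H^0=\ker T_{v-1,u-1}$ and $H^1=\operatorname{coker}T_{v-1,u-1}$.

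To study (3.1), tensor the two Euler sequences. This gives an exact sequence $0\to\mathcal L\to\mathcal A\to\mathcal B\to\mathcal Q\to0$, with
$$\mathcal L=\mathcal O(-1,-1),\quad\mathcal A=\mathcal O(-1,0)^{v+1}\oplus\mathcal O(0,-1)^{u+1},\quad\mathcal B=\mathcal O^{(u+1)(v+1)}.$$
For $0\le j\le n-2$, let $\mathcal C^j$ be the complex with terms $\mathcal C^j_m=D^m\mathcal A\otimes\Lambda^{j-m}\mathcal B$. Here $D^m$ denotes divided powers, and the differential is the derivation induced by $\mathcal A\to\mathcal B$.

Locally, $\mathcal A=\mathcal L\oplus\mathcal I$ and $\mathcal B=\mathcal I\oplus\mathcal Q$. The factor $D\mathcal I\otimes\Lambda\mathcal I$ is dual to a Koszul complex, so its only homology is $\mathcal O$ in degree zero. Hence the natural maps give
$$H_m(\mathcal C^j)\cong D^m\mathcal L\otimes\Lambda^{j-m}\mathcal Q\cong\mathcal L^m\otimes\Lambda^{j-m}\mathcal Q.$$
Multiplication defines a chain map $\mathcal L\otimes\mathcal C^{j-1}_{\bullet-1}\to\mathcal C^j_\bullet$. On $H_m$, for $m\ge1$, it is induced by $\mathcal L\otimes D^{m-1}\mathcal L\to D^m\mathcal L$, which is multiplication by $m$. The mapping cone therefore has homology
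$$H_0=\Lambda^j\mathcal Q,\qquad H_m=(\mathcal O/m\mathcal O)\otimes\mathcal L^m\otimes\Lambda^{j-m}\mathcal Q\quad(1\le m\le j).\tag{3.2}$$

The terms of the cone are sums of bundles $\mathcal O(-\alpha,-\beta)$ with $\alpha,\beta\ge0$ and $\alpha+\beta\le j+1<u+v$. Thus $\alpha<u$ or $\beta<v$, and $\mathcal O(-\alpha-1,-\beta-1)$ has no cohomology. So the cone, twisted by $\mathcal O(-1,-1)$, has zero hypercohomology. In case (ii), only $H_0$ survives in (3.2). Then the bundles (3.1) have no cohomology, and neither does $\mathcal K$. This proves (ii).

In case (iii), write $\ell$ for the alternating sum of the lengths of the cohomology modules, and $\chi$ for the Euler characteristic on the closed fibre. The hypercohomology spectral sequence and (3.2) show that $(\Lambda^j\mathcal Q)(-1,-1)$ has cohomology of finite length, with
$$\ell\big((\Lambda^j\mathcal Q)(-1,-1)\big)=-\sum_{m=1}^j(-1)^mv_p(m)\,\chi(\mathcal L^{m+1}\otimes\Lambda^{j-m}\mathcal Q).$$
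By (3.1), $\mathcal K$ also has cohomology of finite length. The torsion-free module $H^0(\mathcal K)$ is therefore zero, and the valuation of $\Delta_{u,v}(\kappa)$ is $-\ell(\mathcal K)=\sum_{m=1}^{n-2}v_p(m)\,\varepsilon_m$, where
$$\varepsilon_m=\sum_{i=0}^{n-2-m}(-1)^{i+m}\binom{r+i-1}i\chi(\mathcal L^{m+1}\otimes\Lambda^{n-2-m-i}\mathcal Q).$$

It remains to show that $\varepsilon_m=G_m-G_{m+1}$. Let $x$ and $y$ be the classes of $\mathcal O(-1,0)$ and $\mathcal O(0,-1)$ in the Grothendieck ring. Then
$$\frac1{(1-z)^r}\sum_j(-z)^j[\Lambda^j\mathcal Q]=\frac{(1-z)^{2n}(1-xyz)}{(1-xz)^{v+1}(1-yz)^{u+1}},\qquad\chi(x^{\alpha+1}y^{\beta+1})=(-1)^n\binom\alpha u\binom\beta v.$$
Hence $\varepsilon_m$ is the coefficient of $z^{n-2-m}$ in $(1-z)^{2n}(J_mJ'_m-zJ_{m+1}J'_{m+1})$, where
$$J_m=\sum_{j\ge0}\binom{v+j}v\binom{m+j}uz^j=\frac1{(1-z)^{n+1}}\sum_{i\ge0}\binom m{u-i}\binom{n-m}iz^i,$$
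and $J'_m$ is obtained by interchanging $u$ and $v$. The second equality is, coefficient by coefficient, the Pfaff–Saalschütz summation [8, (5.28)]. It shows that the coefficient of $z^{n-2-m}$ in $(1-z)^{2n}J_mJ'_m$ is (2.3), as required. $\square$

**Lemma 3.**

(i) *Over any field, a graded $\kappa$ is regular if all maximal minors of all its blocks are nonzero.*

(ii) *On the space of graded complex matrices, $\operatorname{Ch}(\kappa)\doteq\prod_\pi[\pi]$, the product being over all polygons.*

*Proof.* Suppose that a nontrivial combination $H(s,t)$ of the rows has rank at most $2$. Let $m$ be least such that a row of $\kappa_m$ occurs in it. The part of $H$ of degree $m$ is the value of $\tau^{-m}H(\tau s,\tau t)$ at $\tau=0$, so it too has rank at most $2$. The rank of a matrix supported on one antidiagonal is its number of nonzero entries. Thus a nontrivial combination of the rows of $\kappa_m$ vanishes outside two columns, and a maximal minor of $\kappa_m$ is zero. This proves (i).

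For (ii) we use two known results. First, the $3\times3$ minors of a generic matrix form a Gröbner basis for a term order that selects their antidiagonal terms. The initial ideal defines the reduced union of the coordinate subspaces supported on the polygons [15, 9]. Second, the Chow form of the cycle of an initial scheme is the corresponding initial form of the Chow form [10]. Together these results give integers $w_{ij}$ with the following property. If $\kappa^\tau$ is obtained by multiplying column $(i,j)$ of a generic $\kappa$ by $\tau^{w_{ij}}$, then
$$\operatorname{Ch}(\kappa^\tau)\doteq\tau^w\Big(\prod_\pi[\pi]+O(\tau)\Big)\tag{3.3}$$
for some integer $w$.

Now restrict to graded matrices. By (i) and the irreducibility of generic determinants, $\operatorname{Ch}$ becomes a nonzero constant times a product of maximal minors of the blocks. Each such minor is multiplied by a power of $\tau$ when $\kappa$ is replaced by $\kappa^\tau$. Hence $\operatorname{Ch}(\kappa^\tau)=\tau^{w'}\operatorname{Ch}(\kappa)$ for some $w'$. Each $[\pi]$ is, up to sign, a product of one maximal minor from each block, so it is not identically zero. Comparison with (3.3) gives $w'=w$ and proves (ii). $\square$

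**Lemma 4.** *For $k\ge1$, there are exactly $\mu_k$ pairs $(\pi,m)$ such that the polygon $\pi$ has width $k$ on antidiagonal $m$.*

*Proof.* Record the simultaneous steps of the two paths as a word of length $n$ in four letters. These letters change the width by $+1,-1,0,0$, and the letters $\pm1$ each contain one horizontal step. Polygons correspond to the words with $2u$ horizontal steps, total sum $0$, and positive intermediate partial sums.

Mark a place where the partial sum is $k$. Reverse the part before the mark, and interchange $+1$ and $-1$ in it. The result is a word with $2u$ horizontal steps whose partial sums reach $-2k$ for the first time at the end. This is a bijection, since the mark is recovered as the first visit to $-k$.

By the cycle lemma [4], exactly $2k$ of the $n$ rotations of any word of sum $-2k$ have this first-passage property. The words of sum $-2k$ with $2u$ horizontal steps are the pairs of unrestricted paths having $u+k$ and $u-k$ horizontal steps. There are $\binom n{v-k}\binom n{u-k}$ of them. $\square$

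**Lemma 5.** *Formula (1.3) holds. If the curve $\Gamma$ defined by $F$ is smooth, then $L=\mathcal O_\Gamma(1,-1)$ is nontrivial, and for $k\ge2$ we have $\psi_k(F)=0$ if and only if $L^k$ is trivial.*

*Proof.* For $F=F_e$, an entry of (1.1) can be nonzero only if $i-j=i'-j'+2$. So the matrix splits into blocks indexed by $\delta=i-j$. For $\delta\ge2$, the block is triangular with diagonal entries $1$. For $2-k\le\delta\le0$, it is triangular of size $k-1+\delta$ with diagonal entries $e_2$. For $\delta=1$, it is tridiagonal of size $k-1$ with bands $1,-e_1,e_2$, and its determinant is $\pm h_{k-1}$. This proves (1.3).

For $k\ge1$, the sequence $0\to\mathcal O(k-2,-k-2)\to\mathcal O(k,-k)\to L^k\to0$ gives
$$H^0(L^k)=\ker\big(P_{k-2}\otimes P_k^\vee\xrightarrow{\,F\,}P_k\otimes P_{k-2}^\vee\big).$$
This is zero for $k=1$. For $k\ge2$, the matrix of the map is the one in (1.1). Finally, a line bundle of degree zero on $\Gamma$ has a nonzero section exactly when it is trivial. $\square$

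**Lemma 6.** *Let $n=a+1$, $k\ge2$ and $1\le m\le a-1$. Summing over $u,v\ge2$ with $u+v=n$, we have*
$$\sum\mu_k=\frac{2k}{a+1}\binom{2a+2}{a+1-2k},\qquad\sum(G_m-G_{m+1})=\frac{2m-a}{a+1}\binom{2m}{m-1}\binom{2a-2m}{a-m-1}.$$

*Proof.* The first formula is the Chu–Vandermonde summation.

For the second, let $1\le m\le n-1$ and $l=n-m$. In a nonzero term of (2.3), the numbers $u-i$ and $v-j$ are at most $m$ and have sum at least $m+2$. So $u,v\ge2$ automatically, and we may sum over all integers $u$. Two applications of the Chu–Vandermonde summation give
$$\sum_uG_m(u,n-u)=\sum_{j\ge1}(j-1)w_j,\qquad w_j=\binom{2m}{m+j}\binom{2l}{l+j}.$$
We have $w_0+2\sum_{j\ge1}w_j=\binom{2n}n$, and
$$2nj\,w_j=(m+j)(l+j)w_j-(m+j+1)(l+j+1)w_{j+1}.$$
Hence $\sum_{j\ge1}jw_j=ml\,w_0/(2n)$, and
$$\sum_uG_m(u,n-u)=\frac{n+ml}{2n}\binom{2m}m\binom{2l}l-\frac12\binom{2n}n.$$
For $m\le a-1$, subtracting the same expression with $m+1$ in place of $m$ leaves
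$$\frac{(m+1-l)\,m(l-1)}{2n(m+1)(2l-1)}\binom{2m}m\binom{2l}l=\frac{m+1-l}n\binom{2m}{m-1}\binom{2l-2}{l-2}.$$
Since $l=a+1-m$, this is the stated value. $\square$
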